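\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigidity of the Gravitational Perfect Fluid Paradigm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an incoherently averaged scalar field fails to be a perfect fluid in every curved region of every smooth, static, asymptotically flat spacetime. Specifically, if the thermal gas of a massless, minimally coupled scalar has isotropic pressure at all temperatures in some open region, then that region is flat and its lapse is constant. No spatial symmetry, field equation or energy condition is assumed. For all but countably many temperatures the anisotropic stress is thus nonzero on a dense open subset of the curved region. The known two-derivative correction to the energy-momentum tensor cannot establish this, since it vanishes for an infinite-dimensional family of such geometries. We combine it with the four-derivative correction and with the exact low temperature limit, which we express in terms of harmonic coordinates. Without asymptotic flatness, and for any mass and any non-conformal coupling, we show that the only static perfect fluid solutions of the Einstein equations in which the gas is itself perfect are those with constant lapse and constant spatial curvature. Finally, we find that in a spherical star with non-increasing density the tangential pressure of the gas exceeds its radial pressure at low temperature, while at high temperature the order is reversed.
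\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A free gas at equilibrium in unbounded flat space has an isotropic pressure, and gravitational calculations normally carry this property over to curved space. Mannheim, O'Brien and Cox \cite{MOC} pointed out that the step needs justification, since modes whose wavelength is comparable to the scale of the geometry do not obey geometrical optics. They summed the modes of a massless, minimally coupled scalar field incoherently in a family of static, spherically symmetric metrics, and found a nonzero anisotropic stress $\pi_{\mu\nu}$. Their metrics were chosen to make the mode sum solvable. They are conformal to flat, they are not asymptotically flat, and their Einstein tensors are themselves anisotropic. Other geometries were left to be examined one at a time, and the strong gravity star was left open.

Considerably more is known about $\pi_{\mu\nu}$ at high temperature. Expansions in static spacetimes go back to \cite{DK,NF,DS}, and the general two-derivative correction to the equilibrium energy-momentum tensor has been obtained in relativistic hydrodynamics \cite{BJ,MS,KS}. Exact results are available in highly symmetric spacetimes \cite{AKW,BP}, with the scalar gas in anti-de Sitter space being anisotropic \cite{AKW}. These results show that the gas is not perfect wherever the two-derivative correction to $\pi_{\mu\nu}$ is nonzero. They do not identify the geometries in which it is perfect, since, as we show below, that correction vanishes identically for a family of curved, asymptotically flat metrics containing a free function. We are not aware of an earlier classification.

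In this paper we provide one for isolated systems and for perfect fluid backgrounds. We consider a scalar of mass $m$ and curvature coupling $\xi$ in a smooth static spacetime with lapse $N$. We call the gas \emph{perfect} in an open region ${\cal O}$ of space if $\pi_{\mu\nu}$ vanishes throughout ${\cal O}$ at every temperature. This is equivalent to its vanishing frequency by frequency, which is the property tested in \cite{MOC}. No equation of state is imposed. Our results are the following.

(i) \emph{Let $m=\xi=0$ and let the spacetime be asymptotically flat, with one end and no horizon or boundary. If the gas is perfect in ${\cal O}$, then $dN=0$ and the spacetime is flat in ${\cal O}$. In particular, the gas is perfect everywhere if and only if the spacetime is Minkowski space.}

(ii) \emph{Let $m\geq0$ and $\xi\neq1/6$, with any boundary conditions for which the thermal average exists. If the Einstein tensor has the perfect fluid form in ${\cal O}$ and the gas is perfect in ${\cal O}$, then $dN=0$ and space has locally constant curvature in ${\cal O}$. For $\xi=0$ and $m>0$ the condition on the Einstein tensor can be replaced by asymptotic flatness with positive mass.}

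(iii) \emph{Let $m=\xi=0$, and consider a smooth, asymptotically flat, spherical perfect fluid star with non-negative pressure and non-increasing density. At each radius $r>0$ the radial pressure of the gas is less than its tangential pressure at low temperature, and greater at high temperature.}

Result (i) concerns the same field as \cite{MOC}, and shows that every curved isolated geometry is a counterexample to the paradigm. Result (ii) shows that the effect is not an artifact of using a background that is itself anisotropic. Both have consequences at a single temperature: apart from a countable set of temperatures, $\pi_{\mu\nu}$ is nonzero on a dense open subset of the region in which the geometric conclusion fails.

In Sec.~\ref{s2} we define the incoherent average in a general static geometry. In Sec.~\ref{s3} we obtain the conditions that the short wavelength modes place on a perfect gas, and in Sec.~\ref{s4} the condition that comes from the long wavelength modes. In Sec.~\ref{s5} we solve these conditions together. In Sec.~\ref{s6} we treat massive fields and cavities, and in Sec.~\ref{s7} we treat stars.

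\section{Incoherent Averaging in a General Static Geometry}
\label{s2}

On a connected three-dimensional space $\Sigma$ we write
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j=N^2\left(-dt^2+\gamma_{ij}dx^idx^j\right),\qquad N=e^{\phi}.
\label{metric}
\end{equation}
The symbols $D_i$, $\Delta=D^iD_i$, $R_{ij}$, $R$ and the volume element $dv$ refer to the optical metric $\gamma_{ij}$, and spheres have positive curvature. Angular brackets denote the symmetric traceless part, subscripts on scalars denote derivatives, and $\hbar=c=k_B=1$. We set
\begin{equation}
E_{ij}=R_{\langle ij\rangle},\qquad \Phi_{ij}=\phi_{\langle i}\phi_{j\rangle},\qquad X=\phi^i\phi_i,\qquad \eta=\xi-\frac16.
\end{equation}
The field obeys $(\nabla^\mu\nabla_\mu-m^2-\xi R^{(4)})S=0$. With $S=\psi/N$ its action is $\frac12\int dt\,dv\,[(\partial_t\psi)^2-\psi A\psi]$, where
\begin{equation}
A=-\Delta+\frac{R}{6}+V,\qquad V=m^2N^2+\eta\left(R-6\Delta\phi-6X\right).
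\label{A}
\end{equation}

The anisotropic stress is the response of the action to a traceless, compactly supported variation $\delta\gamma_{ij}$ at fixed $N$. Such a variation preserves $dv$, and gives $\delta R=(D^iD^j-R^{ij})\delta\gamma_{ij}$, $\delta\Delta\phi=-D^i(\phi^j\delta\gamma_{ij})$ and $\delta X=-\phi^i\phi^j\delta\gamma_{ij}$. For any function $f$ we thus have
\begin{equation}
\int dv\,f\,\delta V=-\eta\int dv\,\delta\gamma_{ij}{\cal D}^{ij}f,\qquad
{\cal D}_{ij}f=(E_{ij}-6\Phi_{ij})f-D_{\langle i}D_{j\rangle}f+6\phi_{\langle i}f_{j\rangle}.
\label{D}
\end{equation}
It follows that $\delta\int dv\,\psi A\psi=-\int dv\,\delta\gamma_{ij}\Pi^{ij}$, where
\begin{equation}
\Pi_{ij}=N^2T_{\langle ij\rangle}=\psi_{\langle i}\psi_{j\rangle}+\frac16\left(E_{ij}-D_{\langle i}D_{j\rangle}\right)\psi^2+\eta\,{\cal D}_{ij}\psi^2 .
\label{Pi}
\end{equation}
For minimal coupling this reduces to $T_{\langle ij\rangle}=S_{\langle i}S_{j\rangle}$.

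We take the boundary conditions, if any are needed, to make $A$ real, self-adjoint and non-negative, and we omit any modes of zero frequency. Let $\Theta_\omega$ project onto the modes with $0<\sqrt A\leq\omega$. Let $\Pi_{ij}(\omega)$ be the sum of (\ref{Pi}) over an orthonormal set of these modes or, for a continuous spectrum, the corresponding derivative of the smooth kernel of $\Theta_\omega$. The incoherent average at temperature $T$ is then
\begin{equation}
\pi_{ij}(x,T)=\frac{1}{N^2}\int_0^\infty\frac{n(\omega/T)}{\omega}\,d\Pi_{ij}(\omega),\qquad n(z)=\frac{1}{e^z-1}.
\label{pi}
\end{equation}
There is no energy flux, so the gas has the perfect fluid form at $x$ precisely when $\pi_{ij}=0$.

By existence of the thermal average we mean that $A^{-1/2}$ maps $L^2$ boundedly into the locally square integrable functions. This holds whenever the spectrum has a gap above zero, and it holds in the setting of (i) by the Hardy inequality (\ref{hardy}) below. Elliptic regularity then shows that $\omega^{-2}d\Pi_{ij}$ is absolutely integrable at $\omega=0$ and grows at most polynomially. Hence (\ref{pi}) is smooth in $x$, is analytic in $T>0$, and vanishes as $T\to0$.

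At a given $x$, the tensor $\pi_{ij}$ therefore either vanishes at all temperatures or vanishes only at isolated ones. In the first case the measure $d\Pi_{ij}$ itself is zero. To see this, use $\sum_{j\geq1}\mu_jn(jz)=e^{-z}$, where $\mu_j$ is the M\"obius function. The partial sums of $\mu_j/j$ are bounded by one and $jn(jz)$ decreases with $j$, so summation by parts bounds the partial sums of the series by $n(z)$. We can thus integrate term by term to obtain $\int\omega^{-1}e^{-\omega/T}d\Pi_{ij}=0$ for all $T$, and uniqueness of the Laplace transform gives $d\Pi_{ij}=0$.

As in \cite{MOC}, Eq.~(\ref{pi}) does not include the vacuum polarization. Including it would not affect (i) or (ii). It is independent of $T$, so if the total anisotropic stress vanishes at all temperatures, the limit $T\to0$ shows that the two parts vanish separately.

\section{The Short Wavelength Modes}
\label{s3}

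To isolate the high frequencies we introduce
\begin{equation}
\hat\Pi_{ij}(s)=\int_0^\infty e^{-s\omega^2}d\Pi_{ij}(\omega)=\frac{1}{(4\pi s)^{3/2}}\left[C^{(0)}_{ij}+sC^{(1)}_{ij}+O(s^{3/2})\right],\qquad s\to0 .
\label{heat}
\end{equation}
This is (\ref{Pi}) applied to the heat kernel of $A$, less an $s$-independent contribution from any zero modes. The heat kernel expansion can be differentiated and its coefficients are local \cite{Gilkey}. By finite propagation speed they do not depend on the boundary conditions or on the geometry far from the point \cite{CGT}. We may thus compute them on a closed manifold containing a neighborhood of the point. There the variation of ${\rm Tr}\,e^{-sA}$ is $s\int dv\,\delta\gamma_{ij}\hat\Pi^{ij}$ (with zero modes restored), while \cite{Gilkey}
\begin{equation}
{\rm Tr}\,e^{-sA}=\int\frac{dv}{(4\pi s)^{3/2}}\left[1-sV+s^2\left(\frac{V^2}{2}+\frac{R_{ijkl}R^{ijkl}-R_{ij}R^{ij}}{180}\right)+O(s^3)\right].
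\label{trace}
\end{equation}

In three dimensions the curvature term in (\ref{trace}) equals $E_{ij}E^{ij}/60$. Up to pure trace terms, the variational derivatives of $\int dv\,R_{ij}R^{ij}$ and $\int dv\,R^2$ are $-\Delta R_{ij}-2R_{ikjl}R^{kl}+D_iD_jR$ and $2D_iD_jR-2RR_{ij}$ \cite{Besse}, and $R_{ikjl}R^{kl}$ equals $RE_{ij}/6-2E_{ik}E^k{}_j$. On using (\ref{D}) with $f=1$ and $f=V$ we obtain
\begin{align}
C^{(0)}_{ij}&=\eta\,(E_{ij}-6\Phi_{ij}),\qquad\qquad C^{(1)}_{ij}=\frac{1}{60}B_{ij}-\eta\,{\cal D}_{ij}V,
\label{C}\\
B_{ij}&=-\Delta E_{ij}+4E^k{}_{\langle i}E_{j\rangle k}+\frac13RE_{ij}+\frac13D_{\langle i}D_{j\rangle}R .
\label{B}
\end{align}
Both coefficients must vanish wherever the gas is perfect. We claim no novelty for them, since they follow from the same heat coefficients as the high temperature expansions of \cite{DK,NF,DS}. As a check, the metrics of \cite{MOC} have flat $\gamma_{ij}$, $\eta=-1/6$ and constant $V$. For them (\ref{Pi}) gives $\hat\Pi_{ij}=(4\pi s)^{-3/2}e^{-sV}\Phi_{ij}$ directly, in agreement with (\ref{C}).

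To pass to high temperature we use
\begin{equation}
\frac{n(\omega/T)}{\omega}=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,e^{-s\omega^2}\sum_{k\geq1}e^{-k^2/4sT^2},
\end{equation}
in which the sum is at most $T\sqrt{\pi s}$. The difference between $\hat\Pi_{ij}$ and its leading term in (\ref{heat}) is absolutely integrable over $0<s<\infty$, so it contributes $O(T)$. Integrating the leading term then gives
\begin{equation}
\pi_{ij}=\frac{\eta T^2}{12N^2}\,(E_{ij}-6\Phi_{ij})+O(T),\qquad T\to\infty .
\label{high}
\end{equation}
This is the known two-derivative correction, viz. Eq.~(2.18d) of \cite{KS} with the free scalar susceptibilities.

By itself (\ref{high}) is far from forcing the geometry to be flat. For the optical metric $db^2/(1-Kb^2)+b^2d\Omega^2$, with $K$ and $\phi$ functions of $b$, the condition $E_{ij}=6\Phi_{ij}$ reads
\begin{equation}
b\frac{dK}{db}=12\,(1-Kb^2)\left(\frac{d\phi}{db}\right)^2 .
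\end{equation}
Take any smooth $\phi$ that is constant near $b=0$ and zero at large $b$, and integrate this linear equation inward from $K=0$. The solution is non-positive and is constant near $b=0$. Every such $\phi$ thus gives a smooth spacetime, exactly Minkowskian at large distances, in which the $T^2$ term vanishes everywhere. To exclude such geometries we need information from the other end of the spectrum.

\section{The Long Wavelength Modes}
\label{s4}

In this section $m=\xi=0$ and the spacetime is asymptotically flat. By this we mean that $\Sigma$ has no boundary, and that outside a compact set it is the exterior of a ball, with coordinates $x^a$ in which $N-1$ and $h_{ab}-\delta_{ab}$ are $O(r^{-\tau})$ for some $\tau>0$. Here $r=|x|$, and each derivative gains a power of $1/r$. We take $\tau<1/2$, reduce it when necessary, and extend $r$ to a positive function on $\Sigma$. The modes $S$ are those of the operator
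\begin{equation}
{\cal L}=N^{-1}AN=-N^{-2}D^i\left(N^2D_i\right),
\end{equation}
which is self-adjoint for the inner product $(\cdot,\cdot)$ with measure $N^2dv$.

Low energy spectral expansions have been developed in detail for Euclidean and conic ends, see e.g. \cite{GHS,SW}, and we take from that theory the idea of matching static solutions to flat space waves. We need only one coefficient, but we need it for arbitrary fall-off, so we derive it directly.

We use three standard facts about asymptotically flat elliptic operators \cite{Bartnik}. First, there is the Hardy inequality
\begin{equation}
\|u/r\|^2\leq{\rm const}\,(u,{\cal L}u).
\label{hardy}
\end{equation}
Second, there are three functions $y^a$ on $\Sigma$ with
\begin{equation}
{\cal L}y^a=0,\qquad y^a=x^a+O(r^{1-\tau}).
\label{y}
\end{equation}
Third, if $f$ is smooth and compactly supported with $(f,1)=0$, then ${\cal L}F=f$ has a decaying solution whose leading term is a dipole,
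\begin{equation}
F=\frac{q\cdot x}{4\pi r^3}+O(r^{-2-\tau}).
\label{F}
\end{equation}
These expansions can be differentiated, and Green's identity for $F$ and $y^a$ gives $q^a=(f,y^a)$.

We first determine the low frequency content of $F$, which is square integrable. For $0<\kappa\leq1$ let $(u,w)_\kappa=(u,(\kappa^2+{\cal L})^{-1}w)$, with norm $\|\cdot\|_\kappa$. In flat space the equation $(\kappa^2-\partial^2)G=q\cdot x/4\pi r^3$ is solved by
\begin{equation}
G=\frac{q\cdot x}{4\pi r}\,\beta(\kappa r),\qquad \beta(z)=\frac{1-(1+z)e^{-z}}{z^2},\qquad \int_0^\infty\beta(z)\,dz=1,
\end{equation}
and the $j$th derivatives of $G$ are $O(r^{-j}(1+\kappa r)^{-2})$. Let $\tilde G$ be $G$ multiplied by a fixed cutoff that is supported in the asymptotic region and equals one at large $r$. At large $r$ the operator ${\cal L}$ differs from $-\partial^2$ by terms of the form $O(r^{-\tau})\partial\partial$ and $O(r^{-1-\tau})\partial$. Thus, uniformly in $\kappa$,
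\begin{equation}
Y\equiv(\kappa^2+{\cal L})\tilde G-F=O(r^{-2-\tau}),\qquad (F,\tilde G)=\frac{|q|^2}{12\pi\kappa}+O(\kappa^{\tau-1}).
\label{Y}
\end{equation}
By (\ref{hardy}) we have $\|u\|_\kappa\leq{\rm const}\,\|ru\|$, and we always have $\|u\|_\kappa\leq\|u\|/\kappa$. Applying the first bound to the part of $Y$ in $r<1/\kappa$ and the second to the rest gives $\|Y\|_\kappa=O(\kappa^{\tau-1/2})$. Since $\|F\|_\kappa^2=(F,\tilde G)-(F,Y)_\kappa$, the Schwarz inequality yields
\begin{equation}
\lim_{\kappa\to0}\kappa\|F\|_\kappa^2=\lim_{\kappa\to0}\kappa\int_0^\infty\frac{d\|\Theta_\omega F\|^2}{\omega^2+\kappa^2}=\frac{|q|^2}{12\pi},
\end{equation}
where $\Theta_\omega$ now denotes the spectral projector of ${\cal L}$.

Karamata's Tauberian theorem \cite{BGT} states that for a positive measure $\nu$, if $\kappa\int d\nu(\omega)/(\omega^2+\kappa^2)$ tends to $c_0\geq0$ as $\kappa\to0$, then $\nu([0,\omega])/\omega$ tends to $2c_0/\pi$ as $\omega\to0$. Hence $\|\Theta_\omega F\|^2=|q|^2\omega/6\pi^2+o(\omega)$. Because $f={\cal L}F$, we have $d\|\Theta_\omega f\|^2=\omega^4d\|\Theta_\omega F\|^2$, and so
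\begin{equation}
\|\Theta_\omega f\|^2=\frac{\omega^5}{30\pi^2}\sum_a(f,y^a)^2+o(\omega^5).
\label{smeared}
\end{equation}

To convert this into a statement at a point $x$, fix a vector $v^i$ there. A cut off local parametrix for the fourth order elliptic operator ${\cal L}^2$ provides compactly supported functions $f$ and $f_1$, with $f$ smooth and $f_1$ square integrable, such that
\begin{equation}
v^i\partial_iu(x)=(f,u)+(f_1,{\cal L}^2u)
\label{point}
\end{equation}
for all smooth $u$. Taking $u=1$ and $u=y^a$ gives $(f,1)=0$ and $(f,y^a)=v^i\partial_iy^a(x)$. By (\ref{point}), the sum of $(v^i\partial_iS(x))^2$ over the modes up to frequency $\omega$ is $\|\Theta_\omega f+{\cal L}^2\Theta_\omega f_1\|^2$. The second term has norm $O(\omega^4)$, which is negligible compared to $\omega^{5/2}$. The mode sum is therefore given by the right-hand side of (\ref{smeared}), and since $v^i$ is arbitrary,
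\begin{equation}
\frac{\Pi_{ij}(\omega)}{N^2}=\frac{\omega^5}{30\pi^2}\sum_a y^a_{\langle i}y^a_{j\rangle}+o(\omega^5).
\end{equation}
We insert this in (\ref{pi}), integrate by parts and rescale $\omega$ by $T$. Dominated convergence then gives
\begin{equation}
\pi_{ij}=\frac{\pi^2T^4}{90}\sum_a y^a_{\langle i}y^a_{j\rangle}+o(T^4),\qquad T\to0 .
\label{low}
\end{equation}
Unlike (\ref{high}), this is of the same order in $T$ as the black-body pressure itself, and it depends on the geometry of the whole of space.

Suppose now that the gas is perfect in ${\cal O}$. Then (\ref{low}) requires $\sum_ay^a_iy^a_j$ to be proportional to $h_{ij}$ there. The proportionality factor cannot vanish on an open set, since a solution of ${\cal L}y=0$ that is constant on an open set is constant everywhere \cite{Aron}. On a dense open subset of ${\cal O}$ the $y^a$ are thus local coordinates in which $h_{ab}=J\delta_{ab}$. In these coordinates ${\cal L}y^a=0$ reads $\partial_a(NJ^{1/2})=0$. After a constant rescaling of the $y^a$ we therefore have, locally,
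\begin{equation}
ds^2=-N^2dt^2+N^{-2}\delta_{ab}\,dy^ady^b ,
\label{MP}
\end{equation}
which is the form of metric familiar from the Majumdar-Papapetrou solutions \cite{MP}. Conversely, if (\ref{MP}) holds on all of $\mathbb R^3$, the $T^4$ term vanishes for any asymptotically flat choice of $N$. The low temperature limit, like the high temperature one, thus leaves a free function when taken alone.

\section{The Geometries That Admit a Perfect Fluid}
\label{s5}

Let $\eta\neq0$ and let the gas be perfect in ${\cal O}$, so that $E_{ij}=6\Phi_{ij}$ by (\ref{C}). The standard conformal transformation formulas give the traceless Ricci tensor of the three-metric $N^4\gamma_{ij}$ as $E_{ij}-2D_{\langle i}D_{j\rangle}\phi+4\Phi_{ij}$, and give $R^{(4)}_{\langle ij\rangle}=E_{ij}-2D_{\langle i}D_{j\rangle}\phi+2\Phi_{ij}$. The first of these vanishes for (\ref{MP}), where $N^4\gamma_{ij}$ is flat. The second vanishes when the Einstein tensor has the perfect fluid form, with vacuum and a cosmological constant included. In both cases there are functions $\lambda$ and $\sigma$ such that
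\begin{equation}
R_{ij}=6\phi_i\phi_j+\lambda\gamma_{ij},\qquad D_iD_j\phi=\alpha\,\phi_i\phi_j+\sigma\gamma_{ij},
\label{system}
\end{equation}
with $\alpha=5$ for (i) and $\alpha=4$ for (ii). We now show that for these values (\ref{system}) and $C^{(1)}_{ij}=0$ together force $d\phi=0$.

Suppose that $X>0$ on some open set. The second equation in (\ref{system}) gives $X_i=2(\alpha X+\sigma)\phi_i$, so that locally $X$ and $\sigma$ are functions of $\phi$. With a prime denoting $d/d\phi$,
\begin{equation}
\sigma=\tfrac12X'-\alpha X,\qquad \Delta\phi=\alpha X+3\sigma=\tfrac32X'-2\alpha X .
\label{sigma}
\end{equation}
The Ricci identity $\Delta\phi_i=D_i\Delta\phi+R_{ij}\phi^j$ takes the form $\alpha(\Delta\phi+X'/2)+\sigma'=(\Delta\phi)'+6X+\lambda$, and gives
\begin{equation}
\lambda=-X''+3\alpha X'-(2\alpha^2+6)X .
\label{lambda}
\end{equation}
With $R=6X+3\lambda$, the contracted Bianchi identity reduces to $\lambda'=12\Delta\phi$, i.e. to
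\begin{equation}
X'''-3\alpha X''+(2\alpha^2+24)X'-24\alpha X=0 .
\end{equation}
This equation is linear with constant coefficients. For $\alpha=4$ and $\alpha=5$ its characteristic roots are distinct, and so
\begin{equation}
X=\sum_kc_ke^{k\phi},\qquad (k-\alpha)(k^2-2\alpha k+24)=0 .
\label{roots}
\end{equation}

To evaluate $C^{(1)}_{ij}$ we note that (\ref{system}) implies, for any function $f(\phi)$,
\begin{align}
D_{\langle i}D_{j\rangle}f&=(f''+\alpha f')\,\Phi_{ij},\qquad\qquad \Phi^k{}_{\langle i}\Phi_{j\rangle k}=\tfrac13X\,\Phi_{ij},\nonumber\\
\Delta\Phi_{ij}&=2\left[(\Delta\phi)'+6X+\lambda+\alpha^2X+2\alpha\sigma\right]\Phi_{ij}.
\end{align}
Inserting these in (\ref{B}), and using first $\lambda'=12\Delta\phi$ and then (\ref{sigma}) and (\ref{lambda}), we find
\begin{equation}
B_{ij}=\left[2X''+2\alpha X'-12X-6\lambda+12\alpha\sigma\right]\Phi_{ij}=\left[8X''-10\alpha X'+24X\right]\Phi_{ij}.
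\end{equation}
Similarly, (\ref{A}) and (\ref{D}) give
\begin{align}
V&=m^2e^{2\phi}+\eta\left[-3X''+9(\alpha-1)X'-6(\alpha^2-2\alpha+3)X\right],\nonumber\\
{\cal D}_{ij}V&=-\left[V''+(\alpha-6)V'\right]\Phi_{ij}.
\end{align}
Consequently
\begin{equation}
60\,C^{(1)}_{ij}=\Big[120\,\eta(\alpha-4)m^2e^{2\phi}+\sum_kw(k)c_ke^{k\phi}\Big]\Phi_{ij},
\label{C1}
\end{equation}
where
\begin{equation}
w(k)=8k^2-10\alpha k+24-180\eta^2k(k+\alpha-6)\left[k^2-3(\alpha-1)k+2(\alpha^2-2\alpha+3)\right].
\end{equation}
For $\alpha=5$ the roots in (\ref{roots}) are $4$, $5$ and $6$, and
\begin{equation}
w(4)=-48-8640\eta^2,\qquad w(5)=-26-3600\eta^2,\qquad w(6)=12 .
\end{equation}
For $\alpha=4$ they are $4$ and $k_\pm=4\pm2\sqrt2\,i$, and
\begin{equation}
w(4)=-8-2880\eta^2,\qquad w(k_\pm)=(24+6480\eta^2)k_\pm-168-34560\eta^2 .
\end{equation}
None of these numbers vanishes for real $\eta$, with $w(k_\pm)$ having a nonzero imaginary part. The exponentials in (\ref{C1}) are linearly independent, and $\Phi_{ij}\neq0$. Thus $C^{(1)}_{ij}=0$ requires every $c_k$ to vanish, contrary to $X>0$.

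It follows that $d\phi=0$. Then $E_{ij}=0$, which in three dimensions means that the curvature is locally constant. This proves the first part of (ii). In the setting of (i) we obtain $d\phi=0$ on a dense subset of ${\cal O}$, where (\ref{MP}) then shows that the metric is flat. By continuity the same is true throughout ${\cal O}$. If ${\cal O}=\Sigma$, then $N=1$ and $\Sigma$ is a complete flat manifold with Euclidean volume growth, and is therefore $\mathbb R^3$. Since the gas is perfect in Minkowski space, this proves (i).

The exceptions in (ii) do occur. For constant $N$ on $\mathbb R^3$, $S^3$ or $H^3$ the projectors $\Theta_\omega$ are invariant under rotations about every point, so the gas is perfect. Nor can the restriction $\xi\neq1/6$ be dropped. When $m=\eta=0$ neither $A$ nor $\Pi_{ij}$ involves $N$, and the gas is then perfect in, for instance, the static patch of de Sitter space, whose optical geometry is $H^3$.

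To obtain the statement at a single temperature, let ${\cal C}$ be an open set on which the hypotheses on the background hold and the geometric conclusion of (i) or (ii) fails at every point. We have shown that the gas is not perfect in any open subset of ${\cal C}$. We can thus choose a countable dense set of points in ${\cal C}$ at none of which $\pi_{ij}$ vanishes identically in $T$. By analyticity each point has only countably many temperatures at which $\pi_{ij}=0$. For any $T$ outside the union of these countable sets, the open subset of ${\cal C}$ on which $\pi_{ij}(x,T)\neq0$ contains all the chosen points, and is therefore dense.

\section{Implications of Bound States}
\label{s6}

For a minimally coupled field the role of Sec.~\ref{s4} can be played by a single bound state. Suppose that $A$ has a nondegenerate eigenvalue $\omega_0^2>0$, with real mode $S_0$. If the gas is perfect in ${\cal O}$, the jump of $\Pi_{ij}(\omega)$ at $\omega_0$ must vanish, so that $\partial_{\langle i}S_0\partial_{j\rangle}S_0=0$. A tensor of rank at most one can only be a pure trace if it is zero, and so $dS_0=0$ in ${\cal O}$. The mode equation ${\cal L}S_0+m^2N^2S_0=\omega_0^2S_0$, together with the fact that $S_0$ cannot vanish on an open set \cite{Aron}, then gives
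\begin{equation}
m^2N^2=\omega_0^2\qquad\text{in }{\cal O}.
\label{bound}
\end{equation}
For $m>0$ the lapse is thus constant in ${\cal O}$, and $C^{(0)}_{ij}=0$ shows that the spatial curvature is locally constant.

Such a state exists in any asymptotically flat spacetime of positive mass, by which we mean that $N=1-M_\infty/r+o(1/r)$ with $M_\infty>0$. The essential spectrum of ${\cal L}+m^2N^2$ begins at $m^2$. A rescaled bump function supported in $\ell<r<2\ell$ gives an expectation value of at most $m^2-c_1/\ell+c_2/\ell^2$ with $c_1>0$, and this is less than $m^2$ for large $\ell$. The bottom of the spectrum is therefore an eigenvalue. It is positive since $N$ is bounded away from zero, and it is nondegenerate since it is the ground state of a Schr\"odinger operator on a connected space. This completes the proof of (ii).

For $m=0$, Eq.~(\ref{bound}) has no solution. A massless, minimally coupled gas in a bounded, connected cavity with Dirichlet walls is therefore not perfect in any open region, whatever the shape of the cavity and whatever the static metric inside it. This extends the result of \cite{MOC} for a flat spherical cavity, which was derived at the wall and examined numerically in the interior.

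\section{Implications for Relativistic Stars}
\label{s7}

We now return to $m=\xi=0$ and consider a smooth, asymptotically flat star with a regular center. In units with $G=1$ its metric is
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{1-2M(r)/r}+r^2d\Omega^2 .
\end{equation}
We take the stellar matter to be a perfect fluid with pressure $P\geq0$ and with density $\epsilon\geq0$ that is non-increasing and not identically zero. Then $M>0$ for $r>0$, and $\bar\epsilon=3M/4\pi r^3\geq\epsilon$. With a dot denoting the derivative with respect to proper radial distance, the Einstein equations give
\begin{equation}
\dot r=\sqrt{1-2M/r},\qquad \dot\phi=\frac{M+4\pi r^3P}{r^2\sqrt{1-2M/r}}>0 .
\label{tov}
\end{equation}
We denote the radial and tangential pressures of the scalar gas by $p_r$ and $p_\perp$.

Since $R^{(4)}_{\langle ij\rangle}=0$, the tensor $E_{ij}$ is twice the traceless Ricci tensor of $h_{ij}$. The radial and tangential eigenvalues of the latter differ by $4\pi\epsilon-3M/r^3$, and so (\ref{high}) becomes
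\begin{equation}
p_r-p_\perp=\frac{T^2}{36N^2}\left[4\pi(\bar\epsilon-\epsilon)+3\dot\phi^2\right]+O(T),\qquad T\to\infty .
\label{starhigh}
\end{equation}
The coefficient is strictly positive at every $r>0$.

For the opposite limit we average (\ref{y}) over rotations, so that $y^a=u(r)x^a/r$. Here $u$ vanishes linearly at the center, $u/r\to1$ at infinity, and
\begin{equation}
(Nr^2\dot u)^{\displaystyle\cdot}=2Nu .
\label{u}
\end{equation}
This equation shows that $u$ and $\dot u$ keep the sign that they have near the center, and they are thus positive for all $r>0$. From (\ref{low}) we have
\begin{equation}
p_r-p_\perp=-\frac{\pi^2T^4}{90}\left(\frac{u^2}{r^2}-\dot u^2\right)+o(T^4),\qquad T\to0 .
\label{starlow}
\end{equation}
To determine the sign we introduce $W=Nr(u-r\dot u)$, which vanishes at the center. By (\ref{tov}) and (\ref{u}),
\begin{equation}
\dot W+\frac{W}{r}=(\chi-1)Nu,\qquad \chi=\frac{(Nr)^{\displaystyle\cdot}}{N}=\frac{1-M/r+4\pi r^2P}{\sqrt{1-2M/r}} .
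\label{W}
\end{equation}
Since $(1-M/r)^2>1-2M/r$ and $P\geq0$, we have $\chi>1$ for $r>0$. Integrating (\ref{W}) outward from the center gives $W>0$, and hence $0<r\dot u<u$. The coefficient in (\ref{starlow}) is thus strictly negative at every $r>0$, which with (\ref{starhigh}) proves (iii). By analyticity in $T$, at each radius there is at least one temperature, and there are at most finitely many, at which the two pressures coincide.

Equations (\ref{starhigh}) and (\ref{starlow}) also show when the paradigm is a good approximation. Relative to the pressure $\pi^2T^4/90N^4$ that it assigns to the gas, the anisotropy of a hot gas falls as $T^{-2}$, however compact the star. That of a cold gas tends to the nonzero limit $N^4(\dot u^2-u^2/r^2)$. The source of this limit is $\chi-1\approx M^2/2r^2+4\pi r^2P$ in a weak gravity star, and is then of second order in the compactness. In a strong gravity star no small parameter suppresses it.

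Some questions are not settled here. We have held the geometry fixed while varying the temperature, and so we have not addressed the back reaction of the gas. We have not classified the geometries in which a conformally coupled gas is perfect. Whether the conclusion of (ii) holds for a non-conformal scalar in an arbitrary static spacetime, with no assumption on either the Einstein tensor or the behavior at large distances, also remains open.

\begin{thebibliography}{99}

\bibitem{MOC} P.~D.~Mannheim, J.~G.~O'Brien and D.~E.~Cox, Gen.~Rel.~Gravit.~{\bf 42}, 2561 (2010).

\bibitem{DK} J.~S.~Dowker and G.~Kennedy, J.~Phys.~A {\bf 11}, 895 (1978).

\bibitem{NF} N.~Nakazawa and T.~Fukuyama, Nucl.~Phys.~B {\bf 252}, 621 (1985).

\bibitem{DS} J.~S.~Dowker and J.~P.~Schofield, Phys.~Rev.~D {\bf 38}, 3327 (1988).

\bibitem{BJ} N.~Banerjee {\it et al.}, JHEP {\bf 09}, 046 (2012); K.~Jensen {\it et al.}, Phys.~Rev.~Lett.~{\bf 109}, 101601 (2012).

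\bibitem{MS} G.~D.~Moore and K.~A.~Sohrabi, JHEP {\bf 11}, 148 (2012).

\bibitem{KS} P.~Kovtun and A.~Shukla, JHEP {\bf 10}, 007 (2018), arXiv:1806.05774.

\bibitem{AKW} V.~E.~Ambru\c{s}, C.~Kent and E.~Winstanley, {\it Analysis of scalar and fermion quantum field theory on anti-de Sitter space-time}, arXiv:1801.10366.

\bibitem{BP} F.~Becattini and F.~Palli, {\it Universal analytic dependence of the stress-energy tensor at thermodynamic equilibrium in curved space-time}, arXiv:2604.13975.

\bibitem{Gilkey} P.~B.~Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, Second Edition (CRC Press, Boca Raton, 1995); D.~V.~Vassilevich, Phys.~Rep.~{\bf 388}, 279 (2003). For $N=1$ and $m=\xi=0$ the coefficient $C^{(0)}_{ij}$ is the traceless part of the first correction to the heat kernel embedding of P.~B\'erard, G.~Besson and S.~Gallot, Geom.~Funct.~Anal.~{\bf 4}, 373 (1994).

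\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, J.~Diff.~Geom.~{\bf 17}, 15 (1982).

\bibitem{Besse} A.~L.~Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987), Chapter 4.

\bibitem{GHS} C.~Guillarmou, A.~Hassell and A.~Sikora, {\it Resolvent at low energy III: the spectral measure}, arXiv:1009.3084.

\bibitem{SW} A.~Strohmaier and A.~Waters, {\it Geometric and obstacle scattering at low energy}, arXiv:1907.01444.

\bibitem{Bartnik} R.~Bartnik, Commun.~Pure Appl.~Math.~{\bf 39}, 661 (1986), Secs.~1--3.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, {\it Regular Variation} (Cambridge University Press, Cambridge, 1987), Sec.~1.7.

\bibitem{Aron} N.~Aronszajn, J.~Math.~Pures Appl.~{\bf 36}, 235 (1957).

\bibitem{MP} S.~D.~Majumdar, Phys.~Rev.~{\bf 72}, 390 (1947); A.~Papapetrou, Proc.~Roy.~Irish Acad.~A {\bf 51}, 191 (1947).

\end{thebibliography}
\end{document}
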